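\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{example}{\medskip\noindent\textsc{Example.} }{\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\lb}{\lambda}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The number of $k$-faces of an arbitrary $d$-polytope]
{The number of {\large $\lowercase{k}$}-faces of an arbitrary
{\large $\lowercase{d}$}-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which integers $d$ and $n$ is there a $d$-polytope with exactly $n$ faces
of dimension $k$? Bj\"orner and Linusson studied this question for simple
polytopes. We prove that for arbitrary polytopes it has no efficient answer.
For every sufficiently large fixed $k$ there is an $\varepsilon>0$ such that no
algorithm, deterministic or nondeterministic, recognizes these pairs $(d,n)$ in
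time $O(n^{\varepsilon})$. In particular the problem is neither in P nor in NP.
No unproved hypothesis is used.

The reason is that a single face number can force a polytope to be a Lawrence
polytope over a large planar point configuration with prescribed line counts,
and such counts can encode a computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA_k$ be the set of pairs $(d,n)$ for which some convex $d$-polytope has
exactly $n$ faces of dimension $k$. We use the terminology of \cite{Z}.

Bj\"orner and Linusson \cite{BjL} proved that, for given $d$ and $k$, the
numbers of $k$-faces of \emph{simple} $d$-polytopes are eventually the
multiples of an explicit modulus. Sj\"oberg and Ziegler \cite{SZ} deduced that
for arbitrary polytopes all sufficiently large numbers occur. What remains is
to describe the gaps, of which there are finitely many for each $d$. We show
that no usable description exists.

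\begin{theorem}\label{th:main}
There is a constant $k_0$ with the following property. For every $k\ge k_0$
there is an $\varepsilon>0$ such that no nondeterministic Turing machine
recognizes the pairs $(d,n)\in\cA_k$, written in binary, in time
$O(n^{\varepsilon})$. In particular, $\cA_k\notin\mathrm{NP}$.
\end{theorem}

Two comparisons may help to place this. For vertices there is nothing to
decide, since $(d,n)\in\cA_0$ for all $n>d\ge2$. For simplicial polytopes the
$g$-theorem \cite{BiL,S1} puts the problem in NP for every fixed $k$: the
number $f_k$ is a linear function of $g_0,\dots,g_{k+1}$, and Macaulay's
inequalities are quickly checked. Theorem \ref{th:main} excludes any criterion
of this kind for general polytopes, even for one face number, and even if the
criterion may use auxiliary integers of polynomial length.

It is classical that the face numbers of polytopes form a decidable set
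\cite[Section 5.5]{G}, and that recognizing \emph{face lattices} is hard
\cite{M}. The complexity of face \emph{numbers} was raised by Nevo \cite{N1},
who observed that $f$-vectors of simplicial polytopes are recognizable in
polynomial time. In \cite{N2} he obtained hardness results for problems on
$f$-vectors of general polytopes of growing dimension, conditional on
$\mathrm P\ne\mathrm{NP}$ and on conjectures about primes. Our lower bound is
unconditional and exponential in the length of the input. The dimension is part
of our input, so we do not address the questions of \cite{N1,N2} about fixed
$d$. We also make no attempt to keep $k_0$ small.

The proof has four steps.
\begin{itemize}
\item When $d$ is very large, the number $f_k$ determines $f_0,\dots,f_{k-1}$
(Section \ref{sc:digits}).
\item A polytope with nearly the largest possible number of missing
tetrahedra, and few smaller missing faces, is \emph{exactly} a Lawrence polytope
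over a planar configuration (Section \ref{sc:stab}). This stability theorem is
the geometric core of the paper.
\item The first face numbers of such a polytope record how many lines of each
colour type the configuration has (Section \ref{sc:census}).
\item These counts can certify a computation whose length is exponential in
their number of digits (Section \ref{sc:tiles}).
\end{itemize}

\section{Preliminaries}

Let $P$ be a $d$-polytope with vertex set $V$, and write $v=|V|=d+1+c$. We call
$c$ the \emph{corank} of $P$. The space $D\subset\R^V$ of affine dependencies
has dimension $c$. The coordinate $x_a$ of a vertex $a$, restricted to $D$, is
its \emph{Gale form}.

By Gale duality \cite[Lecture 6]{Z}, a set $U\subseteq V$ is the vertex set of a
face $F$ if and only if the forms $x_a$, $a\notin U$, positively span a linear
subspace of $D^*$. In that case
\[
\dim F+1=|U|-\dim\{\lb\in D:\operatorname{supp}\lb\subseteq U\}.
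\]
So the face lattice depends only on the Gale forms up to positive factors.
A zero form belongs to the apex of a pyramid. We identify faces with their
vertex sets, and count $\emptyset$ and $P$ as faces.

For $\lb\in D$ put $\lb^-=\{a:\lb_a<0\}$. A set $U$ is a simplex face if and only
if it contains no $\lb^-$ with $\lb\ne0$. The minimal sets that are not simplex
faces will be called \emph{missing simplices}. They include the diagonals of
polygonal faces. Let $\mu_j$ be the number of missing simplices with $j$
vertices. For each missing simplex $U$ we fix a $\lb_U\in D$ with $\lb_U^-=U$.

We record the face numbers in the polynomial
\[
\Psi_P(t)=\sum_F t^{\dim F+1}(1-t)^{v-\dim F-1}=\sum_j\psi_jt^j .
\]
Throughout, $z=t/(1-t)$, so that $\sum_Fz^{\dim F+1}=(1+z)^v\Psi_P$. Hence
\begin{equation}\label{eq:fk}
f_k=\sum_{j=0}^{k+1}\psi_j\binom{v-j}{k+1-j}.
\end{equation}
We have $\psi_0=1$ and $\psi_1=0$, and taking a pyramid does not change $\Psi_P$.

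Let $p_1,\dots,p_s$ be nonzero vectors spanning $\R^\rho$. The points
$a_i=(p_i,e_i)$ and $b_i=(0,e_i)$ in $\R^\rho\times\R^s$ are the vertices of a
polytope of dimension $s+\rho-1$. Its space $D$ is the space of linear
dependencies $\lb$ of the $p_i$, and the Gale forms of $a_i$ and $b_i$ are
$\lb_i$ and $-\lb_i$. We call a polytope a \emph{Lawrence polytope over}
$p_1,\dots,p_s$ if its nonzero Gale forms are positive multiples of these; see
\cite{BS}. Thus pyramids are allowed, and such polytopes exist in every
dimension $d\ge s+\rho-1$. Their missing simplices are the signed circuits of
the $p_i$. Each $j$-element circuit gives two missing simplices with $j$
vertices.

\section{What one face number determines}\label{sc:digits}

For large $d$, equation \eqref{eq:fk} behaves like a digit expansion. Put
\[
\Gamma=\Gamma(k,c)=\bigl(15(k+1)c^2\bigr)^{k+1}.
\]

\begin{theorem}\label{th:digits}
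Let $k,c\ge1$, $d\ge100(k+1)\Gamma$ and $v=d+1+c$. Let $q_0=1$, $q_1=0$, and let
$q_2,\dots,q_{k+1}$ be integers with $|q_j|\le\Gamma$. Put
\begin{equation}\label{eq:n}
n=\sum_{j=0}^{k+1}q_j\binom{v-j}{k+1-j}.
\end{equation}
Then a $d$-polytope has $n$ faces of dimension $k$ if and only if it has $v$
vertices and $\psi_j=q_j$ for all $j\le k+1$.
\end{theorem}

Two lemmas are needed. The first is a quantitative relative of Perles' theorem
that, up to cone points, polytopes of given corank have finitely many
$k$-skeleta; see \cite{K}.

\begin{lemma}\label{lm:bound}
If $P$ has corank $c\ge1$, then $|\psi_j|\le(15jc^2)^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We sort the faces by a tree. A node $(F,R)$ stands for the faces that contain
the face $F$ and avoid the set $R$, where $F\cap R=\emptyset$. The root is
$(\emptyset,\emptyset)$.

At a node, the forms outside $F$ positively span a subspace. By Steinitz's
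theorem on positive bases, some set $B=\{b_1,\dots,b_m\}\subseteq V\setminus F$
with $m\le2c$ already spans it positively. The faces of the node that avoid $B$
are then all the sets $F\cup Y$ with $Y\subseteq V\setminus(F\cup R\cup B)$, and
they have dimension $\dim F+|Y|$. Together they contribute
\[
t^{\dim F+1}(1-t)^{|F|-\dim F-1+|R\cup B|}
\]
to $\Psi_P$. Every other face of the node contains a first $b_i$. It belongs to
the child $(F_i,R\cup\{b_1,\dots,b_{i-1}\})$, where $F_i$ is the smallest face
containing $F$ and $b_i$. Children with no faces are discarded.

At depth $i$ we have $\dim F+1\ge i$ and $|R\cup B|\le2c(i+1)$, and always
$|F|-\dim F-1\le c$. So at most $(2c+1)^j$ nodes contribute to $\psi_j$, each
by at most $(c(2j+3))^j$ in absolute value.
\end{proof}

The second lemma is a weak form of Xue's lower bound theorem \cite{X}. We
repeat her argument, since we need it for \emph{at least} $d+1+c$ vertices.

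\begin{lemma}\label{lm:xue}
Let $0\le c\le d$. A $d$-polytope with at least $d+1+c$ vertices satisfies
$f_k\ge\binom{d+1}{k+1}+c\binom{d-c}{k}$.
\end{lemma}

\begin{proof}
Take vertices $a_1,\dots,a_m$ with $m\le d+1$. By passing at most $i-1$ times to
a facet, we find a face of dimension at least $d+1-i$ that contains $a_i$ and
none of $a_1,\dots,a_{i-1}$. A vertex of an $e$-polytope lies in at least
$\binom ek$ faces of dimension $k$. So at least $\sum_{i=1}^m\binom{d+1-i}k$
faces of dimension $k$ contain one of the $a_i$.

Now use induction on $d$. Choose a facet $F$, and if $c\ge1$ choose it to miss
at least two vertices. This is possible because the polytope is then not a
simplex. Let $m$ be the smaller of $c+1$ and the number of vertices outside
$F$, and put $c'=c+1-m$. Then $F$ has at least $d+c'$ vertices, and therefore
at least $\binom d{k+1}+c'\binom{d-c}k$ faces of dimension $k$. There are at
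least $\binom dk+(m-1)\binom{d-c}k$ further ones.
\end{proof}

\noindent{\sc Proof of Theorem \ref{th:digits}.}
One direction is \eqref{eq:fk}. For the other, put $n_j=\binom{v-j}{k+1-j}$.
Then $n_j/n_{j+1}\ge v/(k+1)\ge100\Gamma$, so
\begin{equation}\label{eq:tail}
\Gamma\sum_{i>j}n_i\le n_j/50 .
\end{equation}
In particular $|n-n_0|\le n_1/50$.

A polytope with fewer than $v$ vertices has
$f_k\le\binom{v-1}{k+1}=n_0-n_1<n$. Next, we have
$n_0\le\binom{d+1}{k+1}+cn_1$ and
\[
\binom{d-c-1}{k}\Big/n_1\ \ge\ 1-\frac{k(2c+1)}{d-k}\ \ge\ 1-\frac1{2(c+1)} .
\]
So by Lemma \ref{lm:xue} a polytope with more than $v$ vertices has
$f_k\ge n_0+n_1/2>n$.

Thus $f_k=n$ forces $f_0=v$, and Lemma \ref{lm:bound} gives $|\psi_j|\le\Gamma$
for $j\le k+1$. If $j\le k+1$ were the first index with $\psi_j\ne q_j$, then
\eqref{eq:fk} and \eqref{eq:n} would give $n_j\le2\Gamma\sum_{i>j}n_i$, contrary
to \eqref{eq:tail}.\qed

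\section{Polytopes with many missing tetrahedra}\label{sc:stab}

A Lawrence polytope over $c+3$ vectors in general position in $\R^3$ has corank
$c$ and $2\binom{c+3}4$ missing tetrahedra. We now show that coming close to
this value forces the Lawrence structure. Put $\kappa=\binom{c+1}2$.

\begin{theorem}\label{th:stab}
There is a constant $c_0$ such that the following holds. Let $P$ be a polytope
of dimension at least $4$ and corank $c\ge c_0$, and suppose that
\begin{equation}\label{eq:hyp}
|\psi_2|,\,|\psi_3|\le c^{1/20},\qquad
-\psi_4-\kappa\psi_2\ge2\binom{c+3}4-c^{3/2}.
\end{equation}
Then $P$ is a Lawrence polytope over $c+3$ vectors spanning $\R^3$.
\end{theorem}

We first translate the hypothesis. All implied constants in this section are
absolute.

\begin{lemma}\label{lm:psimu}
Let $P$ have dimension at least $4$ and corank $c\ge1$, and put
$\mu=\mu_2+\mu_3$. Then
\[
\psi_2=-\mu_2,\qquad\psi_3=-\mu_3+O(\mu_2^2),\qquad\psi_4=-\mu_4+O(c\mu^4).
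\]
\end{lemma}

\begin{proof}
By inclusion--exclusion the simplex faces contribute
$\sum_{\mathcal S}(-1)^{|\mathcal S|}t^{|\bigcup\mathcal S|}$ to $\Psi_P$, where
$\mathcal S$ runs over the families of missing simplices. If $|\mathcal S|\ge2$,
every member of $\mathcal S$ is a proper subset of $\bigcup\mathcal S$. So the
coefficients of $t^2,t^3,t^4$ in this sum are $-\mu_2$, $-\mu_3+O(\mu_2^2)$ and
$-\mu_4+O(\mu^4)$.

Let $g$ and $h$ be the numbers of $2$-faces and $3$-faces that are not
simplices. Modulo $t^5$ the remaining faces contribute $gt^3+(h-(v-3)g)t^4$.
We have $g\le\mu_2$, since a diagonal lies in only one polygon. Each of the $g$
polygons lies in at least $d-2=v-3-c$ and at most $v-4$ faces of dimension $3$,
and two of them lie in at most one common $3$-face. A non-simplex $3$-face
containing none of them is simplicial, so it is the smallest face containing
some missing edge. Hence $h=(v-3)g+O(cg+g^2+\mu_2)$.
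\end{proof}

For $X\subseteq D$ define
\[
\nu(X)=\#\{U:|U|=4,\ \lb_U\in X\}+\kappa\cdot\#\{U:|U|=2,\ \lb_U\in X\},
\]
where $U$ runs over the missing simplices. Write $x_U=\prod_{a\in U}x_a$. The
next lemma limits how many $\lb_U$ fit in a half-space. It is close to Clarkson's
bound on local minima in arrangements \cite{C}, and we prove it by Stanley's
method of face rings \cite{S2}.

\begin{lemma}\label{lm:half}
Let $D'\subseteq D$ be a subspace of codimension at most $2$, and let $X$ be an
open linear half-space of $D'$. Let $\mathfrak a$ be a homogeneous ideal of
polynomials on $D'$ that contains $x_U|_{D'}$ whenever $\lb_U\in X$. Then
\[
\nu(X)\le\dim\mathfrak a_4+O(c\mu_2^2).
\]
\end{lemma}

\begin{proof}
Let $\cU$ be the family of missing simplices with $\lb_U\in X$. Choose generic
heights $\omega\in\R^V$ with $\omega\cdot\lb_U<0$ for all $U\in\cU$. The images of
the unit vectors in $\R^V/D'$ lie in an affine hyperplane, and $\omega$ defines a
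regular triangulation $\Delta$ of this point configuration \cite{DRS}. By
Farkas' lemma a set is a non-face of $\Delta$ if and only if it contains $\lb^-$
for some $\lb\in D'$ with $\omega\cdot\lb<0$. So every $U\in\cU$ is a minimal
non-face of $\Delta$.

Let $I\subset S=\R[x_a:a\in V]$ be the Stanley--Reisner ideal of $\Delta$, and
let $\mathfrak m$ be the ideal of all variables. Since $\Delta$ is a ball, $S/I$
is Cohen--Macaulay. A basis $\theta$ of the linear forms vanishing on $D'$ is a
system of parameters for $S/I$, hence a regular sequence \cite{S2}. Therefore
$I\cap(\theta)=\theta I$, and the restriction $\bar I$ of $I$ to $D'$ satisfies
$\bar I/\mathfrak m\bar I=I/\mathfrak mI$. It follows that the restricted
quadrics $x_U$, $U\in\cU$, are linearly independent, and that the restricted
quartics are linearly independent modulo the ideal of these quadrics.

Suppose there are $m$ such quadrics, and let $c'=\dim D'$. Their span has $m$
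distinct leading monomials. Two distinct quadratic monomials have at most $c'$
common multiples of degree $4$. So the ideal of the quadrics has dimension at
least $m\binom{c'+1}2-\binom m2c'=m\kappa-O(c\mu_2^2)$ in degree $4$. Adding the
quartics gives the bound.
\end{proof}

\noindent{\sc Proof of Theorem \ref{th:stab}.}
Estimates are for $c\to\infty$ and are uniform in $P$ and in the vertices
considered. We write $E$ for any quantity that is $O(c^{3/2})$, and put
$\beta_i=\binom{c+3-i}4$.

By Lemma \ref{lm:psimu} and \eqref{eq:hyp} we have $\mu=O(c^{1/10})$ and
$\nu(D)\ge2\beta_0+E$. By Lemma \ref{lm:half} with the unit ideal,
\begin{equation}\label{eq:half}
\nu(X)\le\beta_i+E
\end{equation}
for every open half-space $X$ of a subspace of codimension $i\le2$. It follows
that $\nu(D)=2\beta_0+E$, and that $\nu(X)=\beta_0+E$ for every open half-space $X$
of $D$ whose boundary contains no $\lb_U$.

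\smallskip
\emph{Step 1: one vertex.} Let $x_a\ne0$. If $x_a(\lb_U)<0$ then $a\in U$. So
Lemma \ref{lm:half} with $\mathfrak a=(x_a)$ gives
$\nu(x_a<0)\le\beta_0-\beta_1+E$. Take a generic linear form $\eta$ and tilt the
half-space $x_a<0$ slightly towards $\eta$. This gives
\[
\nu(x_a<0)+\nu(x_a=0,\ \eta>0)=\beta_0+E .
\]
By \eqref{eq:half} the second term is at most $\beta_1+E$, so both upper bounds
are attained up to $E$. The same holds for $-\eta$. Hence
\begin{equation}\label{eq:one}
\nu(x_a=0)=2\beta_1+E,\qquad\nu(x_a<0)=\binom{c+2}3+E .
\end{equation}
Now $\kappa\mu_2=o(c^3)$. Thus $(1+o(1))c^3/6$ missing tetrahedra contain $a$, and
$(1+o(1))c^3/3$ missing tetrahedra $U$ have $x_a(\lb_U)\ne0$. Since
$\mu_4=(1+o(1))c^4/12$, counting incidences shows that the number of nonzero
Gale forms is $(2+o(1))c$.

\smallskip
\emph{Step 2: two vertices.} If $x_a$ and $x_b$ are linearly independent, then
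\eqref{eq:half} and \eqref{eq:one} give
\begin{equation}\label{eq:two}
\begin{aligned}
\nu(x_ax_b\ne0)&=\nu(D)-\nu(x_a=0)-\nu(x_b=0)+\nu(x_a=x_b=0)\\
&\le2(\beta_0-2\beta_1+\beta_2)+E=(1+o(1))c^2 .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: partners.} Suppose that $x_a\ne0$ and that no other nonzero Gale
form is proportional to it. Consider the missing tetrahedra $U$ with
$x_a(\lb_U)\ne0$. The positive part of $\lb_U$ contains a missing simplex. So
either $\lb_U$ has at least eight nonzero entries, or it is nonzero at some
vertex $b\ne a$ of a missing edge or triangle. There are $O(c^{1/10})$ such
vertices $b$, so by \eqref{eq:two} the second case occurs $o(c^3)$ times.

Now count the pairs $(U,b)$ with $b\ne a$ and $x_a(\lb_U)x_b(\lb_U)\ne0$. Counting
by $U$ gives at least $(7/3+o(1))c^3$. Counting by $b$ and using \eqref{eq:two}
gives at most $(2+o(1))c^3$. This is a contradiction for large $c$.

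Moreover, no $x_b$ with $b\ne a$ is a positive multiple of $x_a$. Otherwise Lemma
\ref{lm:half} with $\mathfrak a=(x_a^2)$ would give $\nu(x_a<0)=O(c^2)$, contrary
to \eqref{eq:one}.

So the nonzero Gale forms come in pairs, which after positive rescaling are
$\pm y_1,\dots,\pm y_s$, with $s=(1+o(1))c$. The map $(y_1,\dots,y_s)$ embeds $D$
in $\R^s$. Let $p_i$ be the image of the $i$-th unit vector in $\R^s/D$. No $p_i$
is zero, because no single vertex is a missing simplex. Thus $P$ is a Lawrence
polytope over $p_1,\dots,p_s$, and these vectors have rank $s-c$.

\smallskip
\emph{Step 4: the rank.} By Step 1 every $p_i$ lies in $(1+o(1))\binom s3$
circuits of size $4$. By averaging, some three of the vectors form a circuit
with all but $o(c)$ of the others. Let $\Pi$ be their span. A circuit that
contains a vector outside $\Pi$ contains a second one, so a vector outside $\Pi$
would lie in only $o(c^3)$ circuits of size $4$. Hence all $p_i$ lie in $\Pi$,
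and $s=c+3$.\qed

\section{Counting points and lines}\label{sc:census}

Fix a number $r$ of colours. A \emph{configuration} is a finite set of coloured
points in the real projective plane. Its \emph{lines} are the lines containing
at least two of the points, and the \emph{type} of a line is the multiset of
colours on it. A line is \emph{short} if it has at most four points, and
\emph{long} otherwise.

A \emph{census} specifies a number of points for each colour, a number of lines
for each short type, and the types of at most two long lines. All numbers and
multiplicities are written in binary. A census need not come from a
configuration.

\begin{theorem}\label{th:census}
Fix $r$ and $k\ge10\cdot5^r+9$. There is a polynomial-time algorithm that, given
a census, either rejects it or outputs a pair $(d,n)$, with $n$ bounded by a
polynomial in the entries of the census, such that:
\begin{enumerate}
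\item[(i)] the census of a configuration with at most two long lines is not
rejected, and its output lies in $\cA_k$;
\item[(ii)] if the output lies in $\cA_k$, then some configuration has the
specified numbers of points of each colour, of short lines of each type, and of
long lines.
\end{enumerate}
\end{theorem}

Colours will be represented by multiplicities. A list of $s$ nonzero vectors
spanning $\R^3$ defines points in the projective plane. The \emph{weight} of a
point is the number of vectors that represent it. We regard a line $H$ as the
multiset of weights on it, and write $m(H)$ for their sum. The generating
functions $\sum z^{|X|}$ of the sublists $X$ of rank $1$ and of rank $2$ are
\begin{align*}
R_1&=\sum_{\text{point weights }m}\bigl((1+z)^m-1\bigr),\\
R_2&=\sum_H\Bigl((1+z)^{m(H)}-1-\sum_{m\in H}\bigl((1+z)^m-1\bigr)\Bigr).
\end{align*}
For a line $H$ put
\[
\Theta_H=\sum t^{|X|}(-t)^{|Z|}(-z)^{\rk X},
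\]
summed over disjoint sublists $X,Z$ whose union spans $H$. This series depends
only on the weights on $H$. For fixed $j$, its coefficient of $t^j$ is an integer
of size $O(m(H)^j)$, computable in polynomial time from the number of points of
each weight.

That the face numbers of a Lawrence polytope depend only on the underlying
matroid is due to Bayer and Sturmfels \cite{BS}. We need the following explicit
form.

\begin{lemma}\label{lm:lawrence}
For a Lawrence polytope over $s$ vectors spanning $\R^3$,
\begin{equation}\label{eq:lawrence}
\frac{\Psi}{(1-t)^s}=2+z^3+2\sum_H\Theta_H
-(1-t)^{s-1}\bigl(1-z+z^2+z(z-1)R_1+z^2R_2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that there are exactly the $2s$ vertices $a_i,b_i$. Given a set of
vertices, let $X$ be the set of indices with both vertices in it and $Y$ the set
of indices with exactly one. The choices on $Y$ form a sign vector. The set is a
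face if and only if some linear form on $\R^3$ vanishes on the $p_i$, $i\in X$,
and has these signs on $Y$. The face then has dimension $|X|+\rk X+|Y|-1$.

By Zaslavsky's formula \cite{Za}, the number of such sign vectors is
$\sum_{Z\subseteq Y}(-1)^{|Z|+\rk(X\cup Z)-\rk X}$. Summing over $Y$ and dividing
by $(1+z)^{2s}$ gives
\[
\Psi=(1-t)^s\sum_{X\cap Z=\emptyset}t^{|X|}(-t)^{|Z|}(-z)^{\rk X}(-1)^{\rk(X\cup Z)} .
\]
Write the last sign as $-1$, plus $2$ when the rank is $0$ or $2$. The latter
part of the sum is $2+2\sum_H\Theta_H$. The former part is
$-(1-t)^s\sum_Xz^{|X|}(-z)^{\rk X}$, and
\[
\sum_Xz^{|X|}(-z)^{\rk X}=1-zR_1+z^2R_2-z^3\bigl((1+z)^s-1-R_1-R_2\bigr).
\]
Since $(1-t)(1+z)=1$, this yields \eqref{eq:lawrence}.
\end{proof}

Let $W$ be any \emph{weight list}, meaning a multiset of point weights together
with a multiset of lines, each line being a multiset of at least two weights.
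We define $\Psi_W$ by \eqref{eq:lawrence}, with $s$ the total point weight.

A point is \emph{generic} if it has weight $1$ and lies only on two-point lines.
Let $W+u$ be the list obtained by formally adding $u$ generic points. That is,
we add $u$ points of weight $1$, then $\binom u2$ lines $\{1,1\}$, and $u$ lines
$\{1,m\}$ for every old point of weight $m$. This replaces $R_1$ and $R_2$ by
\begin{equation}\label{eq:plusu}
R_1+uz\qquad\text{and}\qquad R_2+uzR_1+\binom u2z^2,
\end{equation}
and makes $\sum_H\Theta_H$ a polynomial of degree at most $2$ in $u$.

\medskip
\noindent{\sc Proof of Theorem \ref{th:census}.}
Implied constants may now depend on $r$ and $k$. Put $B=5^r$, and give colour
$\gamma\in\{1,\dots,r\}$ the weight $B+5^{\gamma-1}$. The point weights then lie
strictly between $B$ and $2B-1$. Short lines have weight strictly between $2B$
and $5B$, and this weight determines their type. Long lines have weight greater
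than $5B$.

\smallskip
\emph{The algorithm.} Regard the census as a weight list. Let $\tau$ be the
maximum of a large constant $\tau_0$, the total point weight, the number of
lines, and the weights of the lines. Put $s=\tau^{100k}$ and $c=s-3$. Add generic
points to get a list $W$ of total weight $s$, and let $q_j$ be the coefficient of
$t^j$ in $\Psi_W$. Reject unless $q_0=1$, $q_1=0$, $|q_j|\le\Gamma(k,c)$ for
$j\le k+1$, and
\begin{equation}\label{eq:test}
|q_2|,\,|q_3|\le\tau^5,\qquad-q_4-\kappa q_2\ge2\binom{c+3}4-c^{3/2}.
\end{equation}
Otherwise output $d=100(k+1)\Gamma(k,c)$ and the number $n$ of \eqref{eq:n}. Both
are $\tau^{O(1)}$.

\smallskip
\emph{Proof of} (i). Represent each point of the configuration by as many
vectors as its weight, and add vectors in general position until there are $s$.
Let $P$ be a $d$-dimensional Lawrence polytope over them. Then $\Psi_P=\Psi_W$,
so $|q_j|\le\Gamma$ by Lemma \ref{lm:bound}. We have $\mu_2\le\tau^2$ and
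$\mu_3\le\tau^3$. Any four of the vectors form a circuit unless they contain a
smaller one, so
\[
\mu_4\ge2\binom s4-\mu_2\binom{s-2}2-\mu_3s .
\]
As $\binom{s-2}2=\kappa$, Lemma \ref{lm:psimu} gives \eqref{eq:test}. Finally
$f_k(P)=n$ by \eqref{eq:fk}.

\smallskip
\emph{Proof of} (ii). Let $P$ be a $d$-polytope with $f_k=n$. By Theorem
\ref{th:digits} it has corank $c$ and $\Psi_P\equiv\Psi_W\pmod{t^{k+2}}$. By
\eqref{eq:test} and Theorem \ref{th:stab} it is a Lawrence polytope over $s$
vectors spanning $\R^3$.

A vector that is not a generic point lies in a circuit of size $2$ or $3$. By
Lemma \ref{lm:psimu} there are $O(\tau^{10})$ such vectors. Put $s_0=\tau^{11}$ and
$u=s-s_0$. Then the weight list of our vectors is $W_0'+u$, where $W_0'$ is the
weight list of $s_0$ of them. Likewise $W=W_0+u$, where $W_0$ consists of the
census and some generic points and has total weight $s_0$.

For $j\le k+1$, the coefficient of $t^j$ on the right side of
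\eqref{eq:lawrence}, taken for $W_0+u$ or for $W_0'+u$, is a polynomial in $u$. Its
coefficients are rationals with bounded denominators and of size
$O(s_0^{k+3})$. The two polynomials agree at $u=\tau^{100k}-s_0$, which is far
larger than this bound. So they agree for all $u$.

Let $\delta_1$ and $\delta_2$ be the differences of $R_1$ and $R_2$ between $W_0$
and $W_0'$. Put
\[
\alpha=z(z-1)\delta_1+z^2\delta_2,\qquad\beta=z^3\delta_1 .
\]
By \eqref{eq:lawrence} and \eqref{eq:plusu}, the series $(1-t)^u(\alpha+u\beta)$ is
congruent modulo $t^{k+2}$ to a polynomial of degree at most $2$ in $u$. Taking
third differences in $u$ gives
\[
3(1-t)\beta-t(\alpha+u\beta)\equiv0\pmod{t^k}\qquad\text{for all }u\ge0 .
\]
Comparing $u=0$ and $u=1$ shows that $\delta_1\equiv0\pmod{z^{k-4}}$. The
coefficient of $z^{2B}$ in $R_1$ vanishes for $W_0$, hence also for $W_0'$. So all
point weights of $W_0'$ are below $2B$, and $\delta_1=0$. Thus the two lists have
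the same point weights. Now $\beta=0$, and so $\delta_2\equiv0\pmod{z^{k-3}}$. This
says that
\begin{equation}\label{eq:moments}
\sum_H\Bigl(\varphi(m(H))-\sum_{m\in H}\varphi(m)\Bigr)
\end{equation}
has the same value for $W_0$ and $W_0'$ whenever $\varphi$ is a polynomial of
degree at most $k-4$ with $\varphi(0)=0$.

Let $N$ consist of $0,1,\dots,5B-1$ and the weights of the long lines of the
census, and take $\varphi(x)=\prod_{i\in N}(x-i)^2$. Its degree is at most $10B+4$.
Then \eqref{eq:moments} is zero for $W_0$, and for $W_0'$ it is a sum of the
nonnegative terms $\varphi(m(H))$. So all line weights of $W_0'$ lie in $N$. By
interpolation on $N$ we conclude that, for each $m\ge1$, the quantity
\[
\#\{\text{lines of weight }m\}-\#\{\text{incidences of a line with a point of weight }m\}
\]
is the same for both lists.

Take $m=1$. In $W_0$ the points of weight $1$ are generic, which is exactly the
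case in which they have the largest possible number of incidences. So they are
generic in $W_0'$ too. Delete them, and colour the remaining points of $W_0'$
according to their weights. The lines that remain are precisely those of weight
greater than $2B$. For each $m>2B$ their number is as in the census. Since the
weight of a line determines its type if it is short, and identifies it as long
otherwise, this is the required configuration.\qed

\begin{example}
Perles' configuration of nine points has only short lines and cannot be
realized with rational coordinates \cite[Section 6.5]{Z}. Give its points nine
different colours. For $k\ge10\cdot5^9+9$ the algorithm outputs a pair
$(d,n)\in\cA_k$. If a $d$-polytope with $n$ faces of dimension $k$ had rational
vertices, the configuration found in the proof of (ii) would be rational. So
this one face number forces irrational coordinates.
\end{example}

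\section{Computations and the lower bound}\label{sc:tiles}

It remains to make a census describe a computation. We use the standard
simulation of Turing machines by Wang tiles \cite{vEB}, and von Staudt's
construction of translations from perspectivities. Measuring a computation by
the size of a finite structure goes back to work on spectra \cite{JS}.

By the nondeterministic time hierarchy theorem \cite{SFM} there is a language
$L\subseteq\{0,1\}^*$ whose words of length $\ell$ can be recognized
nondeterministically in time $O(2^\ell)$, but not in time $O(2^{\ell/2})$.
Identify a word $w$ with the integer $x$ that has binary expansion $1w$. Fix a
nondeterministic one-tape machine $\mathcal M$ that accepts the unary input $1^x$
if and only if $w\in L$, and does so in time $x^{O(1)}$. It starts in state
$q_{\rm in}$ on the left end marker $\triangleright$, its empty symbol is $\sqcup$,
and its accepting state is $q_+$.

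A \emph{tile} is a quadruple of labels (left, bottom, right, top). A side
labelled $*$ is \emph{free}. We use the following tiles, where $a,b$ are tape
symbols and $q'$ is a state.
\begin{itemize}
\item \emph{First row:} $S=(*,*,i_0,\#)$, $(i_0,*,i_1,(q_{\rm in},\triangleright))$,
$I=(i_1,*,i_1,1)$, $(i_1,*,i_2,\sqcup)$, $(i_2,*,i_2,\sqcup)$, $(i_2,*,*,\#)$.
\item \emph{Walls and unchanged cells:} $(*,\#,0,\#)$, $(0,\#,*,\#)$, $(0,a,0,a)$.
\item \emph{Leaving a cell:} $(0,(q,a),q'_R,a')$ for each right move
$(q,a)\to(q',a')$, and $(q'_L,(q,a),0,a')$ for each left move.
\item \emph{Entering a cell:} $(q'_R,b,0,(q',b))$ and $(0,b,q'_L,(q',b))$.
\item \emph{Last row:} $(*,\#,e_0,*)$, $(e_0,a,e_0,*)$, $(e_0,(q_+,a),e_1,*)$,
$(e_1,a,e_1,*)$, $(e_1,\#,*,*)$.
\end{itemize}

The colours are $O,C_0,C_1,C_2$, and $A_T$ and $B_T$ for each tile $T$. Call a
census \emph{admissible for $x$} if it satisfies the following conditions.
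\begin{enumerate}
\item There is one point of each colour $O,C_0,C_1,C_2$, and one line of type
$\{O,C_0,C_1,C_2\}$.
\item No short line has two points with colours among $O$ and the $A_T$, or two
with colours among $O$ and the $B_T$.
\item For each $T$, there are as many points of colour $A_T$, and as many of
colour $B_T$, as there are lines of type $\{A_T,B_T,C_0\}$.
\item Call a type $\{A_T,B_{T'},C_1\}$ \emph{matching} if the right label of $T$
is the left label of $T'$. If the right side of $T$ is not free, then the number
of points of colour $A_T$ equals the number of lines of matching type containing
$A_T$. If the left side of $T'$ is not free, the same holds for $B_{T'}$.
\item Condition (4) also holds with $C_2$, top and bottom in place of $C_1$,
right and left.
\item There is one point of colour $A_S$ and there are $x$ points of colour
$A_I$.
\end{enumerate}

\begin{lemma}\label{lm:tiles}
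If $\mathcal M$ accepts $1^x$, then some configuration of $x^{O(1)}$ points with
two long lines has a census admissible for $x$. Conversely, if a configuration
with at most two long lines has a census admissible for $x$, then $\mathcal M$
accepts $1^x$.
\end{lemma}

\begin{proof}
An accepting computation gives a tiling of a rectangle of area $x^{O(1)}$. Its
inner sides match and are not free, its outer sides are free, and it has one
tile $S$ and $x$ tiles $I$. Put $\gamma_0=0$, $\gamma_1=1$, $\gamma_2=\sqrt2$. For the
tile $T$ in position $(i,j)$ let $\xi=i\gamma_1+j\gamma_2$, and place a point of
colour $A_T$ at $(\xi,0)$ and one of colour $B_T$ at $(\xi/2,1)$. Place $C_h$ at
$(\gamma_h,2)$, and $O$ at infinity in the horizontal direction. The points
$(\xi,0)$, $(\xi'/2,1)$ and $C_h$ are collinear if and only if $\xi'=\xi+\gamma_h$.
Every non-horizontal line has at most three points. Conditions (1)--(6) follow.

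For the converse, by (2) any two of the points with colours $O$ or $A_T$ lie on a
long line. Three non-collinear ones would give three long lines, so all these
points are collinear. The same holds for $O$ and the $B_T$. By (1), (3) and (6)
these two lines and the line through $O,C_0,C_1,C_2$ are distinct. After a
projective transformation they are the horizontal lines at heights $0$, $1$ and
$2$, and $C_h=(\gamma_h,2)$ with $\gamma_0=0$ and $\gamma_1,\gamma_2\ne0$.

Let $\Xi\subset\R$ be the finite set of abscissas at height $0$, labelled by
tiles. Distinct lines through $C_h$ share no other point. So (3) says that the
points at height $1$ are the $(\xi/2,1)$, $\xi\in\Xi$, with the same labels. In the
same way (4) and (5) say the following. If the tile at $\xi$ has a right, left,
top or bottom side that is not free, then there is a matching tile at
$\xi+\gamma_1$, $\xi-\gamma_1$, $\xi+\gamma_2$ or $\xi-\gamma_2$, respectively.

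Let $\xi_0$ carry $S$. Since $\Xi$ is finite, moving to the right from $\xi_0$ we
read a complete first row, at the positions $\xi_0+i\gamma_1$ with $0\le i\le e$.
Moving to the left from any tile $I$ leads to the unique tile $S$. So this row
contains all $x$ tiles $I$, and its top labels spell the initial configuration
of $\mathcal M$ on $1^x$ between two walls $\#$.

Suppose the top labels at the positions $\xi_0+i\gamma_1+j\gamma_2$, $0\le i\le e$,
spell a configuration between two walls. Then all positions of the next row
carry tiles. Those with $0<i<e$ have no free left or right side, so the row
matches horizontally. By the list of tiles, either it is a last row and the
configuration is accepting, or its top labels spell a successor configuration.
As $\gamma_2\ne0$ and $\Xi$ is finite, a last row must occur.
\end{proof}

\noindent{\sc Proof of Theorem \ref{th:main}.}
Let $r$ be the number of colours above, put $k_0=10\cdot5^r+9$, and fix
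$k\ge k_0$. Suppose that $\cA_k$ is recognized nondeterministically in time
$O(n^\varepsilon)$.

Given a word of length $\ell$, with associated integer $x<2^{\ell+1}$, guess a
census whose entries obey the polynomial bound of Lemma \ref{lm:tiles}. Check
that it is admissible for $x$, and run the algorithm of Theorem
\ref{th:census}. This takes time polynomial in $\ell$. Unless the census is
rejected, it produces a pair $(d,n)$ with $n=O(2^{K\ell})$, where $K$ depends only
on $k$. Accept if $(d,n)$ is accepted as a member of $\cA_k$.

If the word is in $L$, then by Lemma \ref{lm:tiles} and Theorem
\ref{th:census}(i) some guess is accepted. If some guess is accepted, then
Theorem \ref{th:census}(ii) gives a configuration with at most two long lines
and with the guessed numbers of points and short lines. Admissibility depends
only on these numbers, so the word is in $L$ by Lemma \ref{lm:tiles}.

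Hence $L$ is recognized nondeterministically in time
$\ell^{O(1)}+O(2^{K\varepsilon\ell})$. For $\varepsilon=1/(2K)$ this contradicts the
choice of $L$. Finally, a pair in $\cA_k$ has $d\le n+k$, so it has $O(\log n)$
digits, and membership of $\cA_k$ in NP would give a bound $O(n^\varepsilon)$ for
every $\varepsilon>0$.\qed

\medskip
By polarity, Theorem \ref{th:main} also holds for the number of faces of
dimension $d-1-k$. We do not know the least $k$ for which
$\cA_k\notin\mathrm{NP}$.

\begin{thebibliography}{SFM}

\bibitem[BS]{BS} M. Bayer and B. Sturmfels, Lawrence polytopes,
\emph{Canad. J. Math.} 42 (1990), 62--79.

\bibitem[BiL]{BiL} L. J. Billera and C. W. Lee, A proof of the sufficiency of
McMullen's conditions for $f$-vectors of simplicial convex polytopes,
\emph{J. Combin. Theory Ser. A} 31 (1981), 237--255.

\bibitem[BjL]{BjL} A. Bj\"orner and S. Linusson, The number of $k$-faces of a
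simple $d$-polytope, \emph{Discrete Comput. Geom.} 21 (1999), 1--16.

\bibitem[C]{C} K. L. Clarkson, A bound on local minima of arrangements that
generalizes the upper bound theorem, \emph{Discrete Comput. Geom.} 10 (1993),
427--433.

\bibitem[DRS]{DRS} J. A. De Loera, J. Rambau and F. Santos,
\emph{Triangulations}, Springer, 2010.

\bibitem[vEB]{vEB} P. van Emde Boas, The convenience of tilings, in
\emph{Complexity, Logic, and Recursion Theory}, Marcel Dekker, 1997, 331--363.

\bibitem[G]{G} B. Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Springer, 2003.

\bibitem[JS]{JS} N. D. Jones and A. L. Selman, Turing machines and the spectra
of first-order formulas, \emph{J. Symbolic Logic} 39 (1974), 139--150.

\bibitem[K]{K} G. Kalai, Some aspects of the combinatorial theory of convex
polytopes, in \emph{Polytopes: Abstract, Convex and Computational}, Kluwer,
1994, 205--229.

\bibitem[M]{M} N. E. Mn\"ev, The universality theorems on the classification
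problem of configuration varieties and convex polytopes varieties, in Lecture
Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[N1]{N1} E. Nevo, Complexity yardsticks for $f$-vectors of polytopes and
spheres, arXiv:1908.09628.

\bibitem[N2]{N2} E. Nevo, Embedding divisor and semi-prime testability in
$f$-vectors of polytopes, arXiv:2109.08220.

\bibitem[SFM]{SFM} J. I. Seiferas, M. J. Fischer and A. R. Meyer, Separating
nondeterministic time complexity classes, \emph{J. ACM} 25 (1978), 146--167.

\bibitem[SZ]{SZ} H. Sj\"oberg and G. M. Ziegler, Semi-algebraic sets of
$f$-vectors, arXiv:1711.01864.

\bibitem[S1]{S1} R. P. Stanley, The number of faces of a simplicial convex
polytope, \emph{Adv. Math.} 35 (1980), 236--238.

\bibitem[S2]{S2} R. P. Stanley, \emph{Combinatorics and Commutative Algebra},
2nd ed., Birkh\"auser, 1996.

\bibitem[X]{X} L. Xue, A proof of Gr\"unbaum's lower bound conjecture for
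general polytopes, arXiv:2004.08429.

\bibitem[Za]{Za} T. Zaslavsky, Facing up to arrangements, \emph{Mem. Amer. Math.
Soc.} 154 (1975).

\bibitem[Z]{Z} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
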